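\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Dep}{\mathsf{Dep}}
\newcommand{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Lower Bounds for Blackbox Transcendence Degree\\ and Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, one evaluation of the Jacobian decides whether given circuits are algebraically dependent. Over finite fields the problem lies in AM $\cap$ coAM. It is conjectured to lie in coRP, and even a subexponential algorithm has been sought.

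We show that no such algorithm can treat low-degree parts of its input as blackboxes. Computing the transcendence degree of two multiquadratic blackboxes in $n$ variables, on an explicit smooth surface cut out by quadrics, takes $2^{\Omega(n)}$ queries in every characteristic up to $2^{n/32}$. In very large characteristic one query suffices. The lower bound allows adaptive queries, derivatives, extension fields and $p$-adic lifts. It also holds for quantum algorithms, and for Merlin--Arthur proofs of either answer. Hence the conjecture fails relative to a low-degree oracle, while the AM $\cap$ coAM bound survives.

We give two further results. The central vanishing order of a hyperelliptic $L$-function reduces to the transcendence degree of explicit circuits with square roots. The blackbox Nullstellensatz algorithm of Garg and Saxena has exactly optimal query complexity over large finite fields.
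\end{abstract}

\section{Introduction}

Algebraic independence of polynomials $f_1,\dots,f_r$ has a simple witness in characteristic zero: a point at which their gradients are linearly independent. A random point works. This {\em Jacobian criterion} never asks how the polynomials were built, and it applies to circuits of exponential degree.

In characteristic $p$ the criterion fails, as $x^p$ has derivative zero. Dvir, Gabizon and Wigderson \cite{DGW} raised the problem of testing independence there. We write AD$(\F_p)$ for the problem of deciding whether given circuits over $\F_p$ are algebraically dependent. Guo, Saxena and Sinhababu \cite{GSS} put it in AM $\cap$ coAM, and conjectured that it is in coRP. Garg and Saxena \cite{GS} computed the transcendence degree $r$ of degree-$d$ polynomials in time polynomial in $d^r$ and the input size. Their algorithm only evaluates its input. They asked for an efficient algorithm without restrictions, and proposed a subexponential one as a first step.

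We prove that nothing as general as the Jacobian criterion can meet either goal. Our hard circuits consist of repeated squarings, followed by one layer of blackbox gates of individual degree two. The algorithm sees the circuit, and may evaluate the gates wherever it likes.

\smallskip
\emph{In characteristic $p$, deciding whether such circuits of size $O(n)$ are algebraically dependent takes $2^{\Omega(n)}$ queries, even for quantum algorithms and Merlin--Arthur protocols.}
\smallskip

The Jacobian criterion also applies to functions on any variety. We show that a replacement with this feature would solve a problem from the arithmetic of curves. No blackboxes are involved here.

\smallskip
\emph{The central vanishing order of the $L$-function of a hyperelliptic curve of genus $g$ over $\F_p$ is determined by the transcendence degree of circuits, with square roots, of size $\mathrm{poly}(g,\log p)$.}
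\smallskip

Finally, \cite{GS} used NP-hardness to argue that their blackbox Nullstellensatz algorithm is unlikely to be much improved. For queries this holds unconditionally.

\smallskip
\emph{Over a large finite field, deciding whether blackboxes of degree $d$ and transcendence degree at most $r$ have a common root takes exactly $\binom{d+r}{r}$ evaluation points.}

\subsection{Previously known results}

{\bf Transcendence degree.} The Jacobian criterion remains valid in characteristic greater than $d^r$ \cite{DGW,BMS}. For small characteristic, Mittmann, Saxena and Scheiblechner \cite{MSS} lifted the input to a ring of Witt vectors, and obtained an NP$^{\#\mathrm{P}}$ test. Pandey, Saxena and Sinhababu \cite{PSS} used truncated Taylor series at a random point, which is efficient for constant inseparable degree. The protocols of \cite{GSS} estimate the sizes of images and fibres over an extension field. The algorithm of \cite{GS} interpolates on a random affine subspace. Our query model permits all these kinds of evaluation.

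{\bf Nullstellensatz.} The problem HN asks whether polynomials have a common root over the algebraic closure. Koiran \cite{Koi} placed it in AM over $\mathbb{C}$, under the generalized Riemann hypothesis. Andrews, Garg and Schost \cite{AGS} recently placed it in the counting hierarchy, including over finite fields. Similar bounds now hold for membership in the closure of the image of a polynomial map \cite{BSTW,AGOS}. For blackboxes of transcendence degree $r$, the algorithm of \cite{GS} reduces HN to $r$ variables.

{\bf Algebraic oracles.} Aaronson and Wigderson \cite{AW} introduced query lower bounds for low-degree extensions of Boolean functions, as a barrier to arithmetization. We borrow their device of multiplying two multilinear polynomials, one of which vanishes on all the queries. Quantum lower bounds in their model appear in \cite{QS}. Our task differs in that the hard inputs must satisfy an exact polynomial identity, namely an algebraic dependence. The source of hardness is a collision problem. We compare transcript probabilities in the manner of Patarin \cite{Pat}. For quantum algorithms we use Zhandry's small-range distributions \cite{Zha12b}, and his idea of purifying the oracle \cite{Zha19}.

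\subsection{Our results}

Let $\Z_p$ denote the $p$-adic integers. A {\em blackbox} holds a tuple $\vG$ of $n$-variate polynomials over $\Z_p$. A {\em query} is a pair $(R,\va)$, where $R$ is a nonzero finite commutative ring of $p$-power order and $\va\in R^n$. The answer is $\vG(\va)$. The {\em cost} of the query is $\dim_{\F_p}R/pR$.

Thus a point of $\F_{p^j}^n$ costs $j$, a Taylor expansion costs its number of coefficients over $\F_p$, and $p$-adic precision is free. The cost of an algorithm is the worst-case total cost of its queries. Queries may be adaptive, all other computation is free, and the permitted error is $1/3$. An algorithm that wants blackboxes over $\F_p$ simply uses rings of characteristic $p$.

Let $n=rs$, and name the variables $X_{i,j}$, for $1\le i\le r$ and $0\le j<s$. A polynomial is {\em multiquadratic} if it has degree at most two in each variable. For such a $G$, define
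\[
\overline{G}\ :=\ G\big(X_{i,j}\mapsto x_i^{2^j}\big)\bmod p\quad\in\ \F_p[x_1,\dots,x_r].
\]
This is the restriction of $G$ to the variety $\Sigma\subset\bA^n$ defined by the quadrics $X_{i,j+1}-X_{i,j}^2$. Note that $\Sigma$ is a smooth complete intersection, isomorphic to $\bA^r$.

\begin{theorem}[Transcendence degree]\label{thm:main}
Fix $r\ge2$. There is a constant $c>0$ such that the following holds for all large $s$, for $n=rs$, and for every prime $p\le 2^{s/16}$. Suppose that multiquadratic $G_1,\dots,G_r$ are given as a blackbox, with the promise that $\trdeg(\overline G_1,\dots,\overline G_r)$ is either $r$ or at most $1$. Then:
\begin{enumerate}
\item[(a)] Every randomized algorithm that decides which case holds has cost at least $2^{cn}$.
\item[(b)] Every Merlin--Arthur protocol for either one of the two cases, with proof length $S$ and verifier cost $T$, has $(S+1)T\ge 2^{cn}$.
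\item[(c)] Every quantum algorithm that decides which case holds with $T$ queries, each of cost at most $T$, has $T\ge 2^{cn}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks:}

\textbf{(1)} The bound is optimal up to the constant $c$, since interpolation costs $2^{O(n)}$.

\textbf{(2)} The hardness comes from the characteristic. If $p>2^{2n}$ and $s$ is large, the Jacobian criterion applies to $\overline{\vG}$. One query over $\F_p[\epsilon_1,\dots,\epsilon_r]/\langle\epsilon_1,\dots,\epsilon_r\rangle^2$, of cost $r+1$, then decides the problem. So the transition from exponential to constant cost occurs at $p=2^{\Theta(n)}$.

\textbf{(3)} As $r$ is arbitrary, the theorem also excludes approximation of the transcendence degree within any constant factor.

\smallskip
An {\em oracle} $\mathcal{G}$ consists of one pair of multiquadratic polynomials over $\Z_p$, in $2s$ variables, for each $s$. Machines query it as above, describing $R$ by structure constants. Let AD$^{\mathcal G}(\F_p)$ be the dependence problem for circuits that may use these polynomials, modulo $p$, as gates.

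\begin{corollary}[Low-degree oracle]\label{cor:oracle}
For every prime $p$ there is an oracle $\mathcal G$ such that
\[
\mathrm{AD}^{\mathcal G}(\F_p)\in \mathrm{AM}^{\mathcal G}\cap\mathrm{coAM}^{\mathcal G}
\qquad\text{and}\qquad
\mathrm{AD}^{\mathcal G}(\F_p)\notin \mathrm{MA}^{\mathcal G}\cup\mathrm{coMA}^{\mathcal G}\cup\mathrm{BQP}^{\mathcal G}.
\]
\end{corollary}

In particular, the conjecture of \cite{GSS} is false relative to $\mathcal G$.

Next we turn to explicit inputs. Let $p$ be an odd prime, and let $f\in\F_p[x]$ be monic and squarefree of degree $2g+1$. Let $C$ be the curve $y^2=f(x)$. Let $\chi_C\in\Z[t]$ be the characteristic polynomial of Frobenius on its Jacobian variety. The function field of $C^g$ is
\[
K:=\F_p\big(x_1,\sqrt{f(x_1)},\dots,x_g,\sqrt{f(x_g)}\big).
\]

\begin{theorem}[Zeta functions]\label{thm:zeta}
There is a randomized algorithm with the following behaviour. Its input is $p$, $f$ and a monic irreducible $W\in\Z[t]$. It runs in time polynomial in $g$, $\log p$ and the bit-size of $W$. With probability at least $0.99$ it outputs circuits, with division, for at most $2g$ elements of $K$ whose transcendence degree is
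\[
g-\tfrac12\,\mu\deg W,
\]
where $\mu$ is the multiplicity of $W$ as a factor of $\chi_C$.
\end{theorem}

\noindent\textbf{Remark:} For $W=t^2-p$, the number $\mu$ is the order of vanishing of the $L$-function of $C$ at its central point. We know of no classical algorithm that computes it in time $\mathrm{poly}(g,\log p)$. The standard point-counting algorithms are efficient for fixed $g$ \cite{Pila} or for small $p$ \cite{Ked}.

\smallskip
For the last result the base field is a finite field $\F_Q$. A query evaluates all the input polynomials at a point over a finite commutative $\F_Q$-algebra, and costs the dimension of that algebra.

\begin{theorem}[Nullstellensatz]\label{thm:hn}
Let $d,r\ge1$ and $Q\ge12(r+1)d^r$. Suppose that a randomized algorithm solves HN for $r+1$ blackboxes over $\F_Q$, in at least $r$ variables, of degree at most $d$ and transcendence degree at most $r$.

Then its cost is at least $\binom{d+r}{r}$.
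\end{theorem}

\noindent\textbf{Remark:} For large $Q$, the algorithm of \cite{GS} restricts the input to a random $r$-dimensional affine subspace and interpolates. This needs $\binom{d+r}{r}$ points, so the bound is exact. The lower bound also holds for radical membership, which contains HN.

\smallskip
\noindent\textbf{What is not proved.} We do not decide the conjecture of \cite{GSS} for ordinary circuits. Theorem \ref{thm:main} needs blackbox gates, and Theorem \ref{thm:zeta} needs square roots. Also, the gates in Theorem \ref{thm:main} have degree at most $2n$, but the circuits $\overline G_i$ have exponential degree, as AD permits. The theorem does not give a superpolynomial bound for blackboxes of polynomial degree on the whole affine space.

\subsection{Proof ideas}

\textit{Pf.~idea Theorem \ref{thm:main}:} We take $\overline{\vG}=\vH^q$, where $q$ is an exponentially large power of $p$. This makes derivatives along $\Sigma$ useless. The danger is that the algorithm leaves $\Sigma$ and exploits the low degree of $\vG$. We prevent this by choosing $\vG$ at random among all multiquadratic lifts of $\vH^q$. Then any list of queries reveals no more than the {\em values} of $\vH$ on a small set (Lemma \ref{lem:mask}). On a small set, a random map that factors through a line looks like a random dominant map, unless two points collide (Lemma \ref{lem:dom}).

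\smallskip
\textit{Pf.~idea Theorem \ref{thm:zeta}:} We apply $W(\mathrm{Frobenius})$ to a generic point of the Jacobian variety. The group law makes this a short computation. The transcendence degree of the result is the dimension of the image.

\smallskip
\textit{Pf.~idea Theorem \ref{thm:hn}:} We plant a common root at a random point. Until the queries determine the input, some nonzero polynomial vanishes on all of them, and it hides the root.

\section{Notation and preliminaries}

\subsection{Notation}

Boldface letters denote tuples, and $\vH^q$ means $(H_1^q,\dots,H_r^q)$. We write $\cP$ for the $\Z_p$-module of multiquadratic polynomials in the $X_{i,j}$. It is a compact group, and `uniform' refers to Haar measure.

By binary expansion of exponents, every polynomial in $\F_p[\vx]$ of individual degree less than $2^s$ equals $\overline G$ for some multilinear $G\in\cP$. We call such a $G$ a {\em multilinear lift}.

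The Frobenius map raises each coordinate of a point of $\overline{\F}_p^{\,r}$ to the $p$-th power. A finite set is {\em stable} if it is a union of Frobenius orbits. The orbit of $\vz$ has $[\F_p(\vz):\F_p]$ points. A polynomial over $\F_p$ takes at $\vz$ a value in $\F_p(\vz)$, which determines its values on the whole orbit.

A {\em record} is a finite list of queries together with proposed answers. We identify it with the event that those answers are correct.

\subsection{Algebraic facts}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $Z$ be a stable set of at most $N$ points. Choose one point $\vz$ from each of its orbits. The values, at these points, of a uniform polynomial over $\F_p$ of degree at most $N$ are independent and uniform in the fields $\F_p(\vz)$.
\end{lemma}
\begin{proof}
We need the evaluation map to $\prod\F_p(\vz)=\F_p[\vx]/I(Z)$ to be onto. This can be checked after extending scalars to $\overline{\F}_p$. There, the indicator function of a point of $Z$ is a product of $|Z|-1$ linear polynomials.
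\end{proof}

For Theorem \ref{thm:zeta}, let $J$ be the Jacobian variety of $C$, and let $\pi$ be its Frobenius endomorphism.

\begin{theorem}[Cantor \cite{Can}]\label{thm:cantor}
Over any algebraically closed field containing $\F_p$, each point of $J$ has a unique {\em Mumford representation}. This is a pair $(u,v)$ of univariate polynomials with $u$ monic, $\deg v<\deg u\le g$ and $u\mid v^2-f$. Addition and negation take $\mathrm{poly}(g)$ field operations and zero tests on the coefficients.
\end{theorem}

In this representation, $\pi$ raises each coefficient to the $p$-th power.

\begin{theorem}[see \cite{Tate}]\label{thm:tate}
Let $\lambda\ne p$ be a prime. On the rational Tate module $V_\lambda J$, which has dimension $2g$, the map $\pi$ acts semisimply with characteristic polynomial $\chi_C$. An endomorphism $\phi$ of $J$ acts with rank $2\dim\phi(J)$.
\end{theorem}

\subsection{Quantum-query facts}

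A quantum algorithm draws its queries from a fixed finite list, in superposition. The oracle adds the answer into a register. We use three standard facts about an algorithm making $T$ such queries to a random function.

\begin{theorem}[{\cite[Thm.~3.1]{Zha12a}}]\label{thm:wise}
The acceptance probability depends only on the joint distributions of the values of the function on sets of at most $2T$ inputs.
\end{theorem}

\begin{theorem}[Hybrid argument \cite{BBBV}]\label{thm:bbbv}
Suppose that the function is altered only on a random set. Suppose that this set is independent of the function, and contains each input with probability at most $\eta$. Then the acceptance probability changes by at most $4T\sqrt\eta$.
\end{theorem}

\begin{theorem}[Small range \cite{Zha12b}]\label{thm:sr}
Let $Y_1,\dots,Y_m$ be independent samples from a distribution. For each input $z$, choose $i_z\in[m]$ independently and uniformly. The algorithm distinguishes $z\mapsto Y_{i_z}$ from a function with an independent sample at every input with advantage at most $27T^3/m$.
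\end{theorem}

\section{Main Results}

The first two subsections construct and analyse the hard inputs for Theorem \ref{thm:main}. The remaining ones prove the stated results in order. For Theorem \ref{thm:main} we fix
\[
N:=\lfloor 2^{s/16}\rfloor,\qquad q:=\text{the least power of $p$ that is at least $N$}.
\]
We assume $N\ge7$. Since $p\le N$, we have $q<N^2$.

\subsection{Masking by a random lift}

Call $\vH\in\F_p[\vx]^r$ {\em admissible} if its entries have degree at most $6N^{13}$. The entries of $\vH^q$ then have degree less than $6N^{15}<2^s$, so they have multilinear lifts. Therefore
\[
\{\vG\in\cP^r:\ \overline{\vG}=\vH^q\}
\]
is a coset of an open subgroup of $\cP^r$. A {\em masking} of $\vH$ is a uniform element of this coset. Note that $\trdeg\overline{\vG}=\trdeg\vH$.

\begin{lemma}[Masking]\label{lem:mask}
Fix a list of queries of total cost at most $\tau\le N$. There is a stable set $Z\subset\overline{\F}_p^{\,r}$, with $|Z|\le\tau^r$, that has the following property. For admissible $\vH$, the joint distribution of the answers given by a masking of $\vH$ depends only on $\vH|_Z$.
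\end{lemma}
\begin{proof}
Take the product of the rings, so that the list becomes one query $(R,\va)$ of cost at most $\tau$. The additive group of $R$ is a finite abelian $p$-group generated by $\tau$ elements. The same then holds for each of its subgroups.

Fix $i\in[r]$, and consider the multilinear monomials that lift $1,x_i,\dots,x_i^\tau$. Evaluating their linear combinations at $\va$ gives a homomorphism $\Z_p^{\tau+1}\to R$. Its kernel is not contained in $p\Z_p^{\tau+1}$, since otherwise its image would map onto $\F_p^{\tau+1}$. So there is a multilinear $U_i$ such that $U_i(\va)=0$, and such that $u_i:=\overline U_i$ is a nonzero polynomial in $x_i$ of degree at most $\tau$.

Let $Z$ be the zeroset of $u_1,\dots,u_r$. It is stable and has at most $\tau^r$ points. Let $v_i$ be the product of the distinct monic irreducible factors of $u_i$. These polynomials are separable, so $I(Z)=\langle v_1,\dots,v_r\rangle$. Also $u_i\mid v_i^q$, because $q\ge\tau$.

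Suppose that admissible $\vH,\vH'$ agree on $Z$. Fix $k\in[r]$ and write $H_k-H'_k=\sum_i b_iv_i$. Then
\[
E\ :=\ H_k^q-(H'_k)^q\ =\ \sum_i b_i^q\,v_i^q\ \in\ \langle u_1,\dots,u_r\rangle .
\]
Divide $E$ by $u_1$ in the variable $x_1$, divide the remainder by $u_2$ in $x_2$, and so on. No individual degree increases in this process. The last remainder lies in the ideal and has degree less than $\deg u_i$ in every $x_i$, so it is zero. Thus $E=\sum_i e_iu_i$, where each $e_i$ has individual degree less than $2^s$.

Let $E_i$ be a multilinear lift of $e_i$, and put $\Delta_k:=\sum_i E_iU_i$. Then $\Delta_k$ is multiquadratic, $\overline\Delta_k=E$ and $\Delta_k(\va)=0$. Adding $(\Delta_1,\dots,\Delta_r)$ therefore turns a masking of $\vH'$ into a masking of $\vH$, and changes no answer.
\end{proof}

For a record $\sigma$, we write $Z(\sigma)$ for the set that the lemma assigns to its queries. The empty record is assigned the empty set.

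\subsection{The two distributions}

Collisions among points over small fields are easy to find, so we make both distributions vanish at such points. Define
\[
M:=\prod_{j\ge1:\ p^j\le N^{12}}\big(x_1^{p^j}-x_1\big).
\]
This polynomial is monic of degree at most $2N^{12}$. Call a point $\vz$ {\em large} if $M(\vz)\ne0$. In that case $|\F_p(\vz)|>N^{12}$.

Choose independent uniform polynomials of degree at most $N$: polynomials $A_0,C_1,\dots,C_r$ in $\F_p[\vx]$, and univariate polynomials $B_1,\dots,B_r$ over $\F_p$. Put $A:=MA_0$, and define
\[
\Dep:\quad H_i:=A\cdot B_i(A),\qquad\qquad \Ind:\quad H_i:=M\cdot\big(x_i^{N+1}+C_i\big).
\]
Both tuples are admissible, since $(2N^{12}+N)(N+1)\le6N^{13}$. In both distributions the blackbox $\vG$ is a masking of $\vH$.

Under $\Dep$, every $H_i$ lies in $\F_p[A]$, so the transcendence degree is at most $1$. Under $\Ind$, the top-degree form of $H_i$ is $x_1^{\deg M}x_i^{N+1}$. These monomials have linearly independent exponent vectors, so they are algebraically independent. Hence so are the $H_i$. Thus every sample, from either distribution, satisfies its side of the promise.

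In both distributions $\vH$ vanishes at all points that are not large. Under $\Ind$, its values on distinct large orbits, within any stable set of size at most $N$, are independent and uniform by Lemma \ref{lem:interp}.

\begin{lemma}[Domination]\label{lem:dom}
Let $Z\subseteq Z'$ be stable sets with $|Z'|\le N$. Then $\vH|_Z$ has the same set of possible values under $\Dep$ and $\Ind$. For each such value $h$, and every $h'$,
\[
\Pr_{\Dep}\big[\,\vH|_{Z'}=h'\ \big|\ \vH|_Z=h\,\big]\ \ge\ 0.99\,\Pr_{\Ind}\big[\,\vH|_{Z'}=h'\ \big|\ \vH|_Z=h\,\big].
\]
\end{lemma}
\begin{proof}
By the preceding paragraph, a value $h$ that is possible under $\Dep$ is possible under $\Ind$. We prove the inequality for such $h$. Applied to $\emptyset\subseteq Z$, it then shows that the two sets of possible values are equal.

Work under $\Dep$. Condition on $A|_Z$ and $\vB|_{A(Z)}$, which together determine $\vH|_Z$. Go through the large orbits in $Z'\setminus Z$ in order, and reveal $A(\vz)$ at one point $\vz$ of each. By Lemma \ref{lem:interp}, this value is uniform in $\F_p(\vz)=:\F_{p^j}$, given everything revealed before.

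Call the value {\em bad} if it is zero, or lies in a proper subfield of $\F_{p^j}$, or equals a value of $A$ on $Z$ or on an earlier orbit. The proper subfields contain at most $2p^{j/2}$ elements. So the value is bad with probability at most
\[
\frac{1+2p^{j/2}+N}{p^j}\ \le\ \frac{N+3}{N^6}.
\]
The probability that some value is bad is at most $N(N+3)/N^6<0.01$.

Fix $A$ with no bad value. The new values $A(\vz)$ lie in distinct orbits outside $A(Z)$, and $\F_p(A(\vz))=\F_p(\vz)$. Apply Lemma \ref{lem:interp} to the stable set $A(Z')$. It shows that the vectors $\vB(A(\vz))$ are independent and uniform in $\F_p(\vz)^r$. Since $A(\vz)\ne0$, the same holds for the vectors $\vH(\vz)$. This is exactly their conditional distribution under $\Ind$. The inequality follows by averaging.
\end{proof}

\subsection{Randomized algorithms and proofs: Proof of Theorem \ref{thm:main}(a),(b)}

Put $\tau:=\lfloor(N/2)^{1/r}\rfloor$, which is $2^{\Omega(n)}$. To handle Merlin, we need the two distributions to remain close after some answers have been fixed.

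\begin{lemma}\label{lem:close}
Let $\sigma$ be a record of cost $\tau_0\le\tau$, and put $Z:=Z(\sigma)$. Let $\cE$ be the event that $\sigma$ holds and $\vH|_Z=h$, for a fixed $h$. Suppose that $\cE$ has positive probability under one of $\Dep$ and $\Ind$.

Then it has positive probability under both. Moreover, an algorithm of cost at most $\tau-\tau_0$ distinguishes the two distributions, conditioned on $\cE$, with advantage at most $0.01$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dom}, the value $h$ is possible under both distributions. By Lemma \ref{lem:mask}, the number $\beta:=\Pr[\sigma\mid \vH|_Z=h]$ is the same under both. It is positive by assumption. This proves the first claim.

Fix the coins of the algorithm. The records $\rho$ of its complete runs form a countable partition of the inputs. For one such $\rho$, let $\sigma\rho$ be the concatenated record, and put $Z':=Z\cup Z(\sigma\rho)$. Then $|Z'|\le2\tau^r\le N$. By Lemma \ref{lem:mask}, $\Pr[\sigma\rho\mid\vH]$ is a nonnegative function of $\vH|_{Z'}$, and it is the same function for both distributions. So Lemma \ref{lem:dom} gives
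\[
\Pr_{\Dep}\big[\sigma\rho\ \big|\ \vH|_Z=h\big]\ \ge\ 0.99\,\Pr_{\Ind}\big[\sigma\rho\ \big|\ \vH|_Z=h\big].
\]
Dividing by $\beta$, we get $\Pr_{\Dep}[\rho\mid\cE]\ge0.99\Pr_{\Ind}[\rho\mid\cE]$ for every $\rho$. Hence the two distributions of $\rho$ are at total variation distance at most $0.01$. Now average over the coins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
Part (a) is the case $S=0$ of part (b). Put $k:=3S+1$. We show that $kT>\tau$, which suffices. Assume that $kT\le\tau$.

Let $\mathcal D$ be whichever of $\Dep$ and $\Ind$ consists of the inputs that the protocol should accept. Each of these inputs has a proof that is accepted with probability at least $2/3$. So some fixed $w\in\{0,1\}^S$ is such a proof with probability at least $2^{-S}$ over $\mathcal D$.

Draw one input from $\mathcal D$, and run the verifier on it $k$ times, with the proof $w$ and fresh coins. All the runs accept with probability at least
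\[
2^{-S}(2/3)^k\ >\ 2^{-k}.
\]
Hence there is a history of fewer than $k$ runs after which the next run accepts with probability greater than $1/2$. Let $\sigma$ be the record of that history. The coins are independent of the input, so the input is now distributed as $\mathcal D$ conditioned on $\sigma$.

By averaging, we can also fix the value of $\vH|_{Z(\sigma)}$ while keeping the acceptance probability above $1/2$. This defines an event $\cE$ as in Lemma \ref{lem:close}, with $\tau_0\le(k-1)T$. Under the other distribution, conditioned on $\cE$, the verifier therefore accepts $w$ with probability greater than $0.49$. But every input from that distribution must be accepted with probability at most $1/3$. This is a contradiction.
\end{proof}

\subsection{Quantum algorithms: Proof of Theorem \ref{thm:main}(c)}

We first simulate queries to $\vG$ by {\em plain} queries, that is, quantum queries to the function $\vz\mapsto\vH(\vz)$ on a finite set of orbit representatives.

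\begin{lemma}\label{lem:sim}
Consider a quantum algorithm making $T$ queries of cost at most $T$. Suppose that $\tau:=(2T+1)T\le N$. There is an algorithm making at most $T':=2T\tau^r$ plain queries, to orbits of size at most $\tau^r$, with the following property. For every admissible $\vH$, it accepts with the same probability as the first algorithm does on a masking of $\vH$.
\end{lemma}
\begin{proof}
All the rings that can be queried are killed by one power $p^e$. So we may regard $\vG$ as an element of the finite group $\Gamma:=(\cP/p^e\cP)^r$. A masking is uniform in a coset $\Gamma_{\vH}$ of the subgroup $\Gamma_0:=\{\vG:\overline{\vG}=0\}$.

In the Fourier basis of the answer register, a query multiplies each basis state by a phase $\psi(\vG)$. Here $\psi$ is a character of $\Gamma$ that depends only on the answer to one query. Call these characters {\em basic}.

For each character $\xi$ of $\Gamma_0$, fix an extension $\tilde\xi$ to $\Gamma$. If $\xi$ is the restriction of a product of at most $T$ basic characters, take $\tilde\xi$ to be such a product. For the trivial character take the empty product.

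Replace the random choice of $\vG$ by an extra register, which holds the uniform superposition over $\Gamma_{\vH}$ and which only the oracle touches. This does not change the acceptance probability. The vectors
\[
|\xi\rangle:=|\Gamma_0|^{-1/2}\sum_{\vG\in\Gamma_{\vH}}\tilde\xi(\vG)\,|\vG\rangle
\]
form an orthonormal basis of that register, and it starts at the trivial character. Multiplication by a basic character $\psi$ acts as
\[
|\xi\rangle\ \longmapsto\ \theta(\Gamma_{\vH})\,|\xi'\rangle,
\qquad\text{where}\quad \xi':=\xi\cdot\psi|_{\Gamma_0},\quad \theta:=\tilde\xi\,\psi\,/\,\widetilde{\xi'}.
\]
The character $\theta$ is trivial on $\Gamma_0$, so it is indeed constant on $\Gamma_{\vH}$.

In a run with $T$ queries, both $\xi$ and $\xi'$ are restrictions of products of at most $T$ basic characters. So $\theta$ is a function of the answers to at most $2T+1$ queries, of total cost at most $\tau$. By Lemma \ref{lem:mask}, the constant $\theta(\Gamma_{\vH})$ is a function of $\vH|_Z$. Here $Z$ depends only on $(\xi,\psi)$, and $|Z|\le\tau^r$.

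The new algorithm stores the label $\xi$ in a register of its own. To simulate a query, it computes $\vH|_Z$, applies the phase, uncomputes $\vH|_Z$, and replaces $\xi$ by $\xi'$. It uses the phase $1$ in all cases that cannot occur. This step is unitary, and takes at most $2\tau^r$ plain queries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
If $T<2^{cn}$ with $c$ small enough, then $2T'\tau^r\le N$ in the notation of Lemma \ref{lem:sim}. We show that $T'$ plain queries then cannot distinguish $\Dep$ from $\Ind$.

Any $2T'$ of the orbits that can be queried contain at most $N$ points in total, and so do their images under $A$. By Lemma \ref{lem:interp} and Theorem \ref{thm:wise}, we may replace $A_0$, the $B_i$ and the $C_i$ by uniformly random functions that commute with Frobenius. We may ignore the points that are not large, since $\vH$ vanishes there. Under $\Ind$, the values $\vH(\vz)\in\F_p(\vz)^r$ are now fully independent and uniform. Under $\Dep$, the values $A(\vz)\in\F_p(\vz)$ are fully independent and uniform.

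Put $m:=10^4N^3$. Consider a field $\F_{p^j}$ with $p^j>N^{12}$, and the orbits of its nonzero elements of degree exactly $j$. Discard fewer than $m$ of these orbits, so that the rest can be indexed by pairs $(k,i)\in[n_j]\times[m]$, for some $n_j$. Choose representatives $\alpha_{j,k,i}$. Since $j\le2p^{j/2}$, the fraction of $\F_{p^j}$ outside the retained orbits is at most
\[
\frac{1+2p^{j/2}+mj}{p^j}\ \le\ \frac{5m}{N^6}\ =:\ \eta .
\]

Let $\Dep'$ be the variant of $\Dep$ in which each $A(\vz)$ is uniform in the retained orbits of $\F_p(\vz)$. We recover $\Dep$ by independently replacing each $A(\vz)$, with probability at most $\eta$, by a uniform element outside those orbits. By Theorem \ref{thm:bbbv}, the advantage between $\Dep$ and $\Dep'$ is at most $4N\sqrt\eta\le900/\sqrt N$.

For $i\in[m]$, let $Y_i$ be the table
\[
Y_i(j,k):=\alpha_{j,k,i}\cdot\vB(\alpha_{j,k,i})\ \in\ \F_{p^j}^{\,r},
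\]
where $j$ runs over the finitely many degrees that occur. All entries of all the tables are independent and uniform. Under $\Dep'$, a point $\vz$ of degree $j$ has
\[
\vH(\vz)=Y_{i_{\vz}}(j,k_{\vz})^{\,p^{e_{\vz}}},
\]
where $i_{\vz}\in[m]$, $k_{\vz}\in[n_j]$ and $e_{\vz}\in[j]$ are independent and uniform.

Fix all the $k_{\vz}$ and $e_{\vz}$. A plain query then takes two queries to $\vz\mapsto Y_{i_{\vz}}$. If that function is replaced by one with an independent table at each $\vz$, we get exactly $\Ind$. By Theorem \ref{thm:sr}, the advantage between $\Dep'$ and $\Ind$ is at most $27(2N)^3/m<0.03$.

For large $s$ the total advantage is less than $1/3$. So the algorithm cannot have error at most $1/3$ on all inputs.
\end{proof}

\subsection{The oracle: Proof of Corollary \ref{cor:oracle}}

\begin{proof}
The protocols of \cite[Sec.~3]{GSS} use the input circuits in only two ways. They need a singly exponential degree bound, and they evaluate the circuits over an extension field of polynomial degree. Both are available for every oracle $\mathcal G$. This gives the upper bound.

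For the lower bound, enumerate the polynomially clocked candidates for an MA protocol, a coMA protocol and a BQP algorithm. At each stage only finitely many pairs in $\mathcal G$ have been fixed. Choose a large $s$ whose pair is not fixed. Give the current candidate the two circuits $\overline G_1,\overline G_2$, each consisting of $O(s)$ squarings and one oracle gate. Set to zero all the other unfixed pairs that the candidate has time to query.

The cost and proof length of the candidate are polynomial in $s$. By Theorem \ref{thm:main} with $r=2$, it fails for some choice of $(G_1,G_2)$. Fix that choice and proceed to the next stage. Pairs that are never fixed are set to zero.
\end{proof}

\subsection{Zeta functions: Proof of Theorem \ref{thm:zeta}}

\begin{proof}
Write $y_i:=\sqrt{f(x_i)}$, and let $D\in J(K)$ be the class of $\sum_{i=1}^g\big((x_i,y_i)-\infty\big)$. The sum map from $C^g$ to $J$ is dominant, so $D$ is a generic point of $J$. Hence $D':=W(\pi)D$ is a generic point of the abelian subvariety $W(\pi)J$.

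The Mumford representation is unique. So an automorphism of $\overline K$ fixes $D'$ if and only if it fixes the (at most $2g$) coefficients representing $D'$. These coefficients therefore have transcendence degree $\dim W(\pi)J$. By Theorem \ref{thm:tate}, the kernel of $W(\pi)$ on $V_\lambda J$ has dimension $\mu\deg W$. So $\dim W(\pi)J=g-\frac12\mu\deg W$.

It remains to find circuits for these coefficients. The summands of $D$ have representations $(x-x_i,\,y_i)$. Add them using Theorem \ref{thm:cantor}. Then evaluate $W(\pi)D$ by Horner's rule, using repeated doubling for integer multiples and repeated squaring for $\pi$. This takes polynomially many field operations and zero tests in $K$. Once the outcomes of the tests are known, the operations form the required circuits.

We decide the tests one after another. Keep a numerator and a denominator for every intermediate value. A test then asks whether $b(\vx,\mathbf y)=0$ in $K$, where $b$ has a division-free circuit of polynomial size $L$. If $b\ne0$ in $K$, then its norm
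\[
\prod_{\pm}b(\vx,\pm y_1,\dots,\pm y_g)
\]
is a nonzero polynomial in $\vx$ of degree at most $(2g+1)2^{g+L}$.

Take an extension $\F_Q$ of $\F_p$, with $\log Q$ a sufficiently large polynomial in the input size. By Weil's bound, $f(a)$ is a square for at least $Q/3$ elements $a\in\F_Q$. Choose each $x_i$ independently and uniformly among these elements, compute a square root $y_i$ of $f(x_i)$, and evaluate $b$. This takes randomized polynomial time. If $b=0$ in $K$, the value is zero. Otherwise the Schwartz--Zippel lemma, applied to the norm, shows that the value is zero with exponentially small probability. A union bound over the tests completes the proof.
\end{proof}

\subsection{Nullstellensatz: Proof of Theorem \ref{thm:hn}}

\begin{proof}
We use polynomials in $x_1,\dots,x_r$ only, so the transcendence degree is at most $r$. Let $\mathcal D_0$ choose $r+1$ independent uniform polynomials of degree at most $d$. A common root forces the resultant of their degree-$d$ homogenizations to vanish. This resultant is a nonzero polynomial of degree $(r+1)d^r$ in the coefficients. So a common root exists with probability at most $1/12$.

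Let $\mathcal D_1$ choose a uniform $\va\in\F_Q^r$, and then $r+1$ independent uniform polynomials of degree at most $d$ that vanish at $\va$. A correct algorithm distinguishes $\mathcal D_0$ from $\mathcal D_1$ with advantage at least $\frac23-\frac13-\frac1{12}=\frac14$.

Consider a record $\rho$ of cost less than $\binom{d+r}{r}$. By counting dimensions, some nonzero polynomial $P$ of degree at most $d$ vanishes on all its queries. Suppose that $P(\va)\ne0$, which has probability at least $1-d/Q$. The linear map
\[
F\ \longmapsto\ F-\frac{F(\va)}{P(\va)}\,P
\]
sends a uniform polynomial to a uniform polynomial vanishing at $\va$, and it changes no answer. Hence $\Pr_{\mathcal D_1}[\rho]\ge(1-d/Q)\Pr_{\mathcal D_0}[\rho]$.

This holds for every such record. As in Lemma \ref{lem:close}, an algorithm of cost less than $\binom{d+r}{r}$ therefore has advantage at most $d/Q<1/4$.
\end{proof}

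\section{Conclusion}

For circuits with low-degree blackbox gates, algebraic independence takes one query in very large characteristic and exponentially many in small characteristic. Derivatives, $p$-adic lifts and quantum queries do not close this gap. Among methods that tolerate such gates, the AM $\cap$ coAM bound cannot be lowered to MA or to coMA. A proof of the conjecture of \cite{GSS} must therefore use more about the low-degree parts of a circuit than the ability to evaluate them.

The following questions remain open.
\begin{itemize}
\item Do blackboxes of degree $\mathrm{poly}(n)$ on all of $\bA^n$ need superpolynomially many adaptive queries? Our masks come from the ideal of $\Sigma$, and affine space offers no such ideal.
\item Can the square roots be removed from Theorem \ref{thm:zeta}? This would give evidence against the conjecture for ordinary circuits, when the field is part of the input.
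\item Is there a natural source of hard explicit instances in a fixed characteristic? Those of Theorem \ref{thm:zeta} become easy when $p$ is small.
\end{itemize}

\end{document}
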